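\documentclass{amsart}
\usepackage{amsmath, amssymb}

\title[Warning's Second Theorem for an Arbitrary Modulus]{Warning's Second Theorem for Quadratic Congruences to an Arbitrary Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\zz}{\mathbf z}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
We show that for every modulus $m$, a system of $r$ quadratic congruences modulo $m$ which has one solution in $\{0,1\}^n$ has at least $2^{n-C_m r\log^2(2r)}$ solutions there, and similarly for other restricted variable sets. Up to the factor $C_m\log^2(2r)$ this is best possible. For a prime power modulus such a bound comes from the Polynomial Method; using that method on one prime after another loses a power of $r$. Our proof treats all the primes at once. It rests on a bound for the number of matrices of low rank in a linear space of matrices over a finite field. We give applications to zero-sum problems, set systems, nilpotent groups and computation.
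\end{abstract}

\maketitle
\noindent
Throughout, $m\geq 2$ is an integer, $p$ is a prime number and $e(x)=e^{2\pi i x}$. For a vector space $U$ over $\F_p$ we put $\overline U=U\otimes\overline{\F}_p$.

\section{Introduction}
\noindent
In 1935 Chevalley proved that a polynomial system over $\F_q$ in $n$ variables, whose degrees sum to $d<n$, cannot have exactly one solution \cite{Chevalley35}. Warning proved that if it has a solution then it has at least $q^{n-d}$ \cite{Warning35}. Schanuel, Schauz and Brink extended Chevalley's result to variables confined to given subsets \cite{Schanuel74}, \cite{Schauz08}, \cite{Brink11}, and Clark, Forrow and Schmitt did the same for Warning's. Here is the Boolean case of their result over $\Z$.

\begin{thm}(Clark-Forrow-Schmitt \cite{CFS})
\label{CFSTHM}
Let $P_1,\ldots,P_r\in\Z[t_1,\ldots,t_n]$, and let $\zz$ be the number of their common zeros modulo $m$ in $\{0,1\}^n$. If $m$ is a prime power, then
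\[ \zz=0 \text{ or } \zz\geq 2^{n-(m-1)(\deg P_1+\ldots+\deg P_r)}. \]
\end{thm}
\noindent
The combinatorial problems to which Theorem \ref{CFSTHM} applies make sense for every modulus. But the Chinese Remainder Theorem is of no help with them, since one and the same point of $\{0,1\}^n$ must serve for all the primes dividing $m$. Indeed the statement of Theorem \ref{CFSTHM} fails for every other modulus, and in two ways.

\begin{thm}
\label{FAILTHM}
Suppose that $m$ has $\omega\geq2$ distinct prime factors. \\
a) (Barrington-Beigel-Rudich \cite{BBR94}) There is a polynomial of degree $O_m(n^{1/\omega})$ with exactly one zero modulo $m$ in $\{0,1\}^n$. \\
b) (Gao-Geroldinger-Wang-Zeng \cite{GGWZ26}) For large $r$ there are $r$ linear forms in more than $(m-1)r$ variables with exactly one common Boolean zero modulo $m$.
\end{thm}
\noindent
What may survive is that, in a fixed degree, \emph{each congruence costs a bounded number of variables}. In degree one this is true. The following statement combines a counting theorem of \cite{Olson69}, \cite{CCQWZ11} with Wang's recent bound on the Davenport constant \cite{Wang26}. With other constants it goes back to \cite{EBK69}; see also \cite{BST90}, \cite{CGPT06}.

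\begin{thm}(Linear Case)
\label{LINTHM}
For any $m$, the number of solutions in $\{0,1\}^n$ of $r$ linear congruences modulo $m$ is either $0$ or at least $2^{n-\frac{16}{5}mr}$.
\end{thm}
\noindent
Boolean solutions of nonlinear congruences were studied by Baker and Schmidt \cite{BS80}. The standard way to handle several primes is that of Tardos and Barrington \cite{TB98}: one finds disjoint blocks of variables, all unions of which solve the congruences at one prime, and passes to the next prime with the blocks as new variables. For $r$ quadratic congruences, $k$ blocks cost about $k^2r$ variables. So this method needs about $r^3$ variables to produce a second solution when $m=6$, about $r^7$ when $m=30$, and about $r^{2^{\omega}-1}$ in general. We know of no bound in the literature below $r^2$ for any modulus which is not a prime power.
\\ \\
The main result of this paper is that the true exponent is $1$ for every $m$.

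\begin{thm}(Quadratic Warning's Second Theorem)
\label{MAINTHM}
For every $m\geq2$ there is a constant $C_m$ with the following property. Let $P_1,\ldots,P_r\in\Z[t_1,\ldots,t_n]$ have degree at most $2$. Let $A_1,\ldots,A_n$ be nonempty subsets of $\Z/m\Z$, and put $A=\prod_{i=1}^nA_i$. Let
\[ \zz_A=\#\{x\in A\mid P_j(x)\equiv0\pmod m\ \forall 1\leq j\leq r\},\quad \Delta=C_m\,r\log^2(2r). \]
a) We have $\zz_A=0$ or $\zz_A\geq2^{-\Delta}\,\#A$. \\
b) (\textbf{Boolean Case}) We have $\zz_{\{0,1\}^n}=0$ or $\zz_{\{0,1\}^n}\geq2^{n-\Delta}$. In particular, if $n>\Delta$ then $\zz_{\{0,1\}^n}\neq1$. \\
c) These statements are false if $\Delta$ is replaced by any number less than $2r$.
\end{thm}
\noindent
Theorem \ref{MAINTHM} falls short of a full analogue of Theorem \ref{LINTHM} in two respects: we do not remove the factor $\log^2(2r)$, and we do not treat degrees three and higher. We return to this in $\S$ 3.5.
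\\ \\
The proof uses exponential sums. Each linear combination of the $P_j$ contributes an error which is exponentially small in its rank. There are $m^r$ combinations, so one would normally arrange for all of them to have rank a large multiple of $r$, and this costs $r^2$ variables. We ask much less: only that each $s$-dimensional space of combinations have a member of rank about $s\log r$. The \textbf{Low Rank Counting Theorem} (Theorem \ref{COUNTTHM}) shows that there are then few enough combinations of each rank. It is an analogue for matrix rank of Karger's bound on the number of small cuts in a graph \cite{Karger93}, which was extended to linear codes in \cite{KPS24}. The closest earlier count of forms of low rank that we know is Heath-Brown's \cite{HB10}, which is designed for large fields.
\\ \indent
The other ingredient is a notion of rank suited to Boolean variables subject to many linear congruences. It must ignore both the identities $t_i^2=t_i$ and the multiples of those congruences. For a single prime and no linear congruences, rank modulo diagonal terms was used to prove equidistribution by Gowers and Karam \cite{GK22}. Our version is the \textbf{cut norm} of $\S$ 3.1.
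\\ \\
$\S$ 2 contains the counting theorem and some lemmas on matrices and subgroups. Theorem \ref{MAINTHM} is proved in $\S$ 3, in a slightly more general form. In $\S$ 4 we give applications.

\section{Preliminaries}

\subsection{The Low Rank Counting Theorem}
\textbf{} \\ \\ \noindent
Let $W,V_1,V_2$ be finite-dimensional $\F_p$-vector spaces, and suppose given a linear map from $W$ to the space of bilinear forms on $V_1\times V_2$. For $a\in\overline W$ we write $a(x,y)$ for the corresponding form and $\rk a$ for its rank.

\begin{thm}(Low Rank Counting Theorem)
\label{COUNTTHM}
Let $r\in\Z^+$ and $\nu>0$. Suppose that $\dim W\leq r$ and that for every subspace $U\subset W$ there is $a\in\overline U$ with $\rk a\geq\nu\dim U$. Then for all $\rho\geq0$,
\[ \#\{a\in W\mid\rk a\leq\rho\}\leq(pr)^{9\rho/\nu}. \]
\end{thm}
\noindent
Step 1 below is Kempf's descent argument \cite{Kempf78}; compare \cite{Derksen22}. Step 2 is the tangent space argument of \cite{HB10}. Step 3 uses B\'ezout's Theorem with multiplicities in place of Karger's random contractions.

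\begin{proof}
Step 1: We claim that if a subspace $T\subset\overline W$ vanishes on a product of subspaces $K_1\times K_2\subset\overline V_1\times\overline V_2$, then
\begin{equation}
\label{GEOMEQ}
\codim K_1+\codim K_2\geq\frac{\nu}{2}\dim T.
\end{equation}
A \textbf{weighting} consists of bases $(a_i)$, $(x_j)$, $(y_l)$ of $\overline W,\overline V_1,\overline V_2$ and real numbers $\alpha_i,\beta_j,\gamma_l\geq0$ such that $\alpha_i\leq\beta_j+\gamma_l$ whenever $a_i(x_j,y_l)\neq0$. It defines filtrations
\[ W^u=\langle a_i\mid\alpha_i>u\rangle,\quad V_{1,u}=\langle x_j\mid\beta_j\leq u\rangle,\quad V_{2,u}=\langle y_l\mid\gamma_l\leq u\rangle\qquad(u\geq0). \]
The defining condition says that $W^{u+v}$ vanishes on $V_{1,u}\times V_{2,v}$ for all $u,v$, so it depends only on the filtrations. We identify weightings having the same filtrations. Put
\[ \Psi=\sum_j(\beta_j+\beta_j^2)+\sum_l(\gamma_l+\gamma_l^2)+\sum_i\left(\alpha_i^2-\frac{\nu}{2}\alpha_i\right). \]
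For given bases the allowed numbers form a closed convex cone, and only finitely many cones occur, so $\Psi$ attains a minimum. Any two filtrations of a vector space have a common adapted basis, and $\Psi$ is strictly convex on each cone, so the minimizing weighting is unique. Its filtrations are therefore Galois stable, hence defined over $\F_p$. For this weighting, every member of $W^{2u}$ has rank at most $\codim V_{1,u}+\codim V_{2,u}$, so the hypothesis gives
\begin{equation}
\label{WEIGHTEQ}
\sum_j\beta_j+\sum_l\gamma_l=\int_0^\infty(\codim V_{1,u}+\codim V_{2,u})\,du\geq\nu\int_0^\infty\dim W^{2u}\,du=\frac{\nu}{2}\sum_i\alpha_i.
\end{equation}
Thus the minimum of $\Psi$ is non-negative. Multiplying an arbitrary weighting by a small positive number, we find that the left side of (\ref{WEIGHTEQ}) is at least the right side for \emph{every} weighting. Now take $\alpha=1$ on a basis of $T$ and $0$ elsewhere, and take $\beta,\gamma=0$ on bases of $K_1,K_2$ and $1$ elsewhere. This gives (\ref{GEOMEQ}).
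\\ \\
Step 2: Let $\Sigma\subset\overline W$ be an irreducible closed subvariety of dimension $s$, and let $k$ be the largest rank of a point of $\Sigma$. Choose a point of rank $k$, with left and right kernels $K_1,K_2$. The minors of order $k+1$ vanish on $\Sigma$. Differentiating them shows that the tangent space to $\Sigma$ at this point vanishes on $K_1\times K_2$. By (\ref{GEOMEQ}),
\begin{equation}
\label{RANKEQ}
k\geq\nu s/4.
\end{equation}
Step 3: Put $X=\{a\in W\mid\rk a\leq\rho\}$. If $\rho<\nu$ then $X=\{0\}$, so assume $\rho\geq\nu$, and put $s_0=\lceil8\rho/\nu\rceil\leq9\rho/\nu$. Put $\kappa_s=p$ for $s\leq s_0$ and $\kappa_s=\exp(s_0/s)$ for $s>s_0$.
\\ \indent
If $\Sigma$ is irreducible of dimension $s\geq1$, there is a polynomial $g$, not identically zero on $\Sigma$, which vanishes to order at least $w\geq1$ at each point of $X$ and has $\deg g\leq\kappa_sw$. Indeed, for $s\leq s_0$ take $g=t^p-t$, where $t$ is a coordinate on $W$ which is nonconstant on $\Sigma$. For $s>s_0$ take a minor of order $k$ which is nonzero on $\Sigma$. It vanishes to order at least $k-\rho$ on $X$. By (\ref{RANKEQ}) we have $\rho/k\leq s_0/(2s)\leq1/2$, and so $k/(k-\rho)\leq\kappa_s$.
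\\ \indent
Let $\sum_jn_j\Sigma_j$ be the cycle cut out on $\Sigma$ by $g$. B\'ezout's Theorem gives
\[ \sum_jn_j\deg\Sigma_j\leq\deg g\cdot\deg\Sigma. \]
By \cite[Thms. 14.7 and 14.9]{Matsumura}, for all $a\in X$ the multiplicities satisfy
\[ \sum_jn_j\mult_a\Sigma_j\geq w\mult_a\Sigma. \]
It follows by induction on $s$, the case $s=0$ being clear, that
\[ \sum_{a\in X}\mult_a\Sigma\leq\kappa_1\cdots\kappa_s\deg\Sigma. \]
Taking $\Sigma=\overline W$ we get $\#X\leq p^{s_0}\exp\left(s_0\sum_{s=2}^r\frac1s\right)\leq(pr)^{s_0}$.
\end{proof}

\subsection{Spaces of Bounded Rank}
\textbf{} \\ \\ \noindent
We view an $n\times n$ matrix as a bilinear form. A submatrix is \textbf{off-diagonal} if its sets of row and column indices are disjoint. Part a) of the next result is classical; see \cite{Flanders62}.

\begin{lemma}
\label{COMPRESSLEMMA}
Let $U$ be a space of bilinear forms on $V_1\times V_2$ over $\F_p$. \\
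a) Suppose that every member of $\overline U$ has rank at most $\rho$. Then $U$ vanishes on some $K_1\times K_2$, where $K_i\subset V_i$ has codimension at most $\rho$. \\
b) Suppose that $V_1=V_2=\F_p^n$ and that every off-diagonal submatrix of every member of $\overline U$ has rank at most $\rho$. Then there are subspaces $K_1,K_2$ of codimension at most $2\rho$ such that each member of $U$ agrees on $K_1\times K_2$ with a diagonal form.
\end{lemma}
\begin{proof}
If a form $B_0$ has rank $j$ and kernels $K,K'$, then for any form $B$ and all but finitely many $\epsilon\in\overline{\F}_p$,
\begin{equation}
\label{PERTURBEQ}
\rk(B_0+\epsilon B)\geq j+\rk B|_{K\times K'}.
\end{equation}
This is seen from the lowest term in $\epsilon$ of a suitable minor. \\
a) If $U\neq0$, choose $0\neq B_0\in U$. By (\ref{PERTURBEQ}), the restriction of $U$ to $K\times K'$ satisfies the hypothesis with $\rho-j$ in place of $\rho$. Apply induction. \\
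b) We may assume that some $B_0\in U$ is not diagonal. Choose a largest nonsingular off-diagonal submatrix of $B_0$, with rows $I$, columns $I'$ and order $j\geq1$. Let $T$ be the complement of $I\cup I'$. For $i\in T$ there are vectors $u_i\in e_i+\F_p^I$ and $v_i\in e_i+\F_p^{I'}$ with $B_0(u_i,\F_p^{I'})=B_0(\F_p^I,v_i)=0$. By maximality, $B_0(u_i,v_l)=0$ for distinct $i,l\in T$.
\\ \indent
Let $T_1,T_2\subset T$ be disjoint. On $(I\cup T_1)\times(I'\cup T_2)$ the matrix $B_0$ has rank $j$, and its kernels are spanned by the $u_i$ for $i\in T_1$ and the $v_l$ for $l\in T_2$. So by (\ref{PERTURBEQ}) the matrices $(B(u_i,v_l))_{i,l\in T}$, for $B\in U$, satisfy the hypothesis with $\rho-j$ in place of $\rho$. Induction gives two subspaces of $\F_p^T$ of codimension at most $2(\rho-j)$. Let $K_1,K_2$ be their images under $x\mapsto\sum x_iu_i$ and $y\mapsto\sum y_iv_i$. These maps preserve the coordinates in $T$, so diagonal forms remain diagonal.
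\end{proof}

\subsection{Spread Subgroups}
\textbf{} \\ \\ \noindent
Put $M=2m$ and $R=\Z/M\Z$, and let $J$ be a finite set. For $S\subset J$ we regard $R^S$ as a subgroup of $R^J$. We write $x_S$ for the component of $x$ in $R^S$, and $|x|$ for the number of nonzero coordinates of $x$.
\\ \indent
For a subgroup $H\subset R^J$ put $H_S=H\cap R^S$, and let $H^\perp$ be the annihilator of $H$ under the dot product. Then $\#H^\perp$ is the index of $H$, and the annihilator of $H_S$ in $R^S$ is the projection $H^\perp|_S$.
\\ \\
Let $\lambda\in\Z^+$. We say that $H$ is \textbf{$\lambda$-spread on $S$} if for every prime $p$ and every subspace $V$ of the $p$-torsion subgroup $H^\perp[p]$ we have
\[ \#(S\cap\supp V)\geq\lambda\dim V. \]
In this case no nonzero element of $H^\perp$ vanishes on $S$; equivalently, $H+R^S=R^J$.

\begin{lemma}
\label{WEIGHTLEMMA}
Let $H$ have index at most $2^h$ and be $\lambda$-spread on $S$. Let $C\subset R^S$ be a subgroup containing $H^\perp|_S$ with index $N$. Then for $0<\epsilon<1$,
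\[ \sum_{\xi\in C}\epsilon^{|\xi|}\leq(1+M\epsilon^{\lambda/M})^h(1+M\epsilon^{1/2})^{\log_2N}. \]
\end{lemma}
\begin{proof}
By Edmonds' Theorem \cite{Edmonds65}, a matroid on $S$ has $\lambda$ disjoint bases if $\#(S\setminus T)\geq\lambda(\rk S-\rk T)$ for all $T\subset S$. For each $p\mid M$ this applies to the coordinate functionals on $H^\perp[p]$, giving disjoint bases $I_{p,1},\ldots,I_{p,\lambda}\subset S$. Put $I_j=\bigcup_pI_{p,j}$. Then $\#I_j\leq h$, no nonzero element of $H^\perp$ vanishes on $I_j$, and each coordinate lies in at most $M/2$ of the sets $I_j$.
\\ \indent
The elements of $C$ vanishing on $I_j$ form a group of order at most $N$. So there is $I_j'\subset S$ with $\#I_j'\leq\log_2N$ such that $\xi\in C$ is determined by $\xi_{I_j}$ and $\xi_{I_j'}$. Now
\[ |\xi|\geq\frac1\lambda\sum_{j=1}^\lambda\left(\frac{\lambda}{M}|\xi_{I_j}|+\frac12|\xi_{I_j'}|\right), \]
so by convexity
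\[ \epsilon^{|\xi|}\leq\frac1\lambda\sum_{j=1}^\lambda\epsilon^{\frac{\lambda}{M}|\xi_{I_j}|+\frac12|\xi_{I_j'}|}. \]
Summing over $\xi\in C$ gives the result.
\end{proof}

\begin{lemma}
\label{PARTITIONLEMMA}
Let $H$ have index at most $2^h$ and be $12\lambda$-spread on $J$. Suppose that $(1+M\exp(-\frac{\lambda}{4M}))^h<\frac76$. Then $J$ is a disjoint union of six (possibly empty) sets, on each of which $H$ is $\lambda$-spread.
\end{lemma}
\begin{proof}
Assign the coordinates to six parts independently and uniformly. For $\xi\in H^\perp$ and a part $S$, Chernoff's bound gives $\Pr(|\xi_S|<|\xi|/12)\leq\exp(-|\xi|/48)$. By Lemma \ref{WEIGHTLEMMA}, the sum of these bounds over the six parts and all $\xi\neq0$ is less than $1$. So for some partition we have $|\xi_S|\geq|\xi|/12$ for all $\xi$ and all parts $S$. This suffices, because for a subspace $V\subset H^\perp[p]$ the mean of $|\xi_S|$ over $\xi\in V$ is $(1-\frac1p)\#(S\cap\supp V)$.
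\end{proof}

\section{The Quadratic Warning's Second Theorem}
\noindent
A map from a product of finite sets to a commutative group is \textbf{quadratic} if it is a sum of maps each depending on at most two coordinates. We will prove the following result.

\begin{thm}
\label{GENERALTHM}
For all $m,b\geq2$ there is a constant $C_{m,b}$ with the following property. Let $A=\prod_{i=1}^nA_i$ with $1\leq\#A_i\leq b$, and let $F:A\rightarrow(\Z/m\Z)^r$ be quadratic. Then every nonempty fiber of $F$ has at least $2^{-C_{m,b}\,r\log^2(2r)}\#A$ elements.
\end{thm}
\noindent
We first pass to Boolean variables. We may assume $\#A_i\geq2$ for all $i$. Fix a point $y$ of the given fiber. A uniformly random point of $A$ can be drawn as follows: for each $i$ choose $y_i'\in A_i\setminus\{y_i\}$ uniformly, choose $x_i\in\{0,1\}$ with $\Pr(x_i=0)=1/\#A_i$, and take $y_i$ or $y_i'$ according as $x_i$ is $0$ or $1$. Once the $y_i'$ are fixed, $F-F(y)$ is given by polynomials
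\[ P_1,\ldots,P_r\in\Z[x_1,\ldots,x_n] \]
of degree at most $2$ without constant term. So it is enough to show that
\begin{equation}
\label{GOALEQ}
\Pr\left(P_j(x)\equiv0\ (\operatorname{mod}m)\text{ for all }j\right)\geq2^{-C_{m,b}\,r\log^2(2r)}
\end{equation}
when $x_1,\ldots,x_n$ are independent and take each of the values $0,1$ with probability at least $1/b$. We fix such polynomials and random variables through $\S$ 3.4.

\subsection{The Cut Norm}
\textbf{} \\ \\ \noindent
A \textbf{state} is a pair $(J,H)$, where $J\subset\{1,\ldots,n\}$ and $H$ is a subgroup of $R^J$. It stands for the conditions $x_i=0$ for $i\notin J$ and $x_J\in H$.
\\ \indent
Let $\Gamma=(\frac1m\Z/\Z)^r$. For $a\in\Gamma$ define
\[ Q_a=\sum_{j=1}^ra_jP_j:R^J\rightarrow\tfrac1m\Z/\Z,\qquad B_a(x,y)=Q_a(x+y)-Q_a(x)-Q_a(y). \]
The form $B_a$ is biadditive. We say that $a$ is \textbf{trivial} in the state $(J,H)$ if there are $d_i\in\frac1m\Z/\Z$ such that
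\[ Q_a(x)=\sum_{i\in J}d_i\binom{x_i}{2}\ \text{ for all }x\in H. \]
(The right side is well defined since $M=2m$.) The trivial elements form a subgroup $\Gamma_0$, which can only grow when $J$ and $H$ shrink. Put $\Lambda=\Gamma/\Gamma_0$. If $a$ is trivial, then: \\
$\bullet$ $Q_a$ vanishes on $H\cap\{0,1\}^J$; and \\
$\bullet$ $B_a(x,y)=\sum d_ix_iy_i=0$ whenever $x,y\in H$ have disjoint supports.
\\ \\
Now suppose that $J$ is partitioned into \textbf{parts} $J_1,\ldots,J_6$, on each of which $H$ is $\lambda$-spread. Mark each part ``left,'' ``right'' or ``split,'' choosing uniformly among the markings in which both ``left'' and ``right'' occur. Each such marking has probability at least $3^{-6}$. The \textbf{random cut} $S$ consists of the left parts together with a uniformly random subset of the union of the split parts. Put $S^c=J\setminus S$. Then $H$ is $\lambda$-spread on both $S$ and $S^c$.
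\\ \indent
The restriction of $B_a$ to $H_S\times H_{S^c}$ depends only on the class of $a$ in $\Lambda$. Let $N_S(a)$ be the order of the image of the induced map $H_{S^c}\rightarrow\Hom(H_S,\Q/\Z)$. We define the \textbf{cut norm} on $\Lambda$ by
\[ \|a\|=\E\log_2N_S(a). \]
It is immediate that
\begin{equation}
\label{NORMEQ}
\|a+a'\|\leq\|a\|+\|a'\|\ \text{ and }\ \|ka\|\leq\|a\|\text{ for all }k\in\Z.
\end{equation}
For $a\in\Lambda[p]$ the restricted form takes values in $\frac1p\Z/\Z\cong\F_p$. It is thus a bilinear form on $H_S/pH_S\times H_{S^c}/pH_{S^c}$ depending linearly on $a$. Let $\rho_S(a)$ be its rank, so that $N_S(a)=p^{\rho_S(a)}$. By extension of scalars, $\rho_S$ is defined on $\overline{\Lambda[p]}$. For a subspace $U\subset\Lambda[p]$ put
\[ \rho(U)=\max_{a\in\overline U}\E\,\rho_S(a). \]

\subsection{Subspaces of Small Rank}
\textbf{} \\ \\ \noindent
A subspace of small rank can be made trivial, at a cost which does not depend on the index of $H$.

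\begin{prop}
\label{KILLPROP}
There is an absolute constant $c_0$ such that for every subspace $U\subset\Lambda[p]$ there is a subgroup $H'\subset H$ with
\[ [H:H']\leq p^{c_0\rho(U)}m^{\dim U}, \]
such that every element of $\Gamma$ lying over $U$ is trivial in the state $(J,H')$.
\end{prop}
\begin{proof}
We may assume $U\neq0$, so $p\mid m$. Put $\rho=\rho(U)$, and let $a$ range over the preimage of $U$ in $\Gamma$.
\\ \\
Step 1: Call a family of forms on $H\times H$ \textbf{negligible} if it has the shape $B_a(\phi x,\psi y)$, where $S$ is the union of between one and five of the parts, and $\phi:H\rightarrow H_S$ and $\psi:H\rightarrow H_{S^c}$ are homomorphisms not depending on $a$. The random cut equals such an $S$ with probability at least $3^{-6}$, so $\rho_S\leq3^6\rho$ on $\overline U$. By Lemma \ref{COMPRESSLEMMA}a), a negligible family vanishes on a subgroup of $H$ of index at most $p^{2\cdot3^6\rho}$. We write $\sim$ for equality up to a sum of negligible families whose number is bounded by an absolute constant.
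\\ \\
Step 2: Since $H+R^{J_s}=R^J$ and $R^J$ is a free $R$-module, there are homomorphisms
\[ \sigma_s:R^J\rightarrow H\ \text{ with }\ x-\sigma_sx\in R^{J_s}\qquad(1\leq s\leq6). \]
Write $x^u$ for $x_{J_u}$. A pair $(s,t)$ is \textbf{admissible} for $(u,v)$ if $s\neq t$ and $s,t\notin\{u,v\}$. If $(s,t)$ and $(s',t)$ are both admissible, then
\[ (\sigma_s-\sigma_{s'})x^u\in H_{J_s\cup J_{s'}},\qquad\sigma_ty^v\in H_{J_v\cup J_t}. \]
So replacing $s$ by $s'$ changes $B_a(\sigma_sx^u,\sigma_ty^v)$ by a negligible family. The same holds for $t$, and any two admissible pairs are joined by at most three such changes. Fix one admissible pair $(s,t)$ for each $(u,v)$, and put
\[ \tilde B_a(x,y)=\sum_{u,v}B_a(\sigma_sx^u,\sigma_ty^v). \]
We claim that $B_a\sim\tilde B_a$ on $H\times H$. The identity map of $H$ is the sum of the six endomorphisms $x\mapsto\sigma_1x^u$ and the endomorphism $x\mapsto x-\sigma_1x$. Each of these seven has image supported in at most two parts. Let $\phi,\psi$ be any two of them, put $x'=\phi x$ and $y'=\psi y$, and choose distinct $s,t$ outside the at most four parts involved. Then $x'-\sigma_sx'\in H_{J_s}$ and $y'-\sigma_ty'\in H_{J_t}$, so
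\[ B_a(x',y')\sim B_a(\sigma_sx',y')\sim B_a(\sigma_sx',\sigma_ty')\sim\tilde B_a(x',y'). \]
For the last relation, expand $x'$ and $y'$ into their components and note that $(s,t)$ is admissible for each pair which occurs. Summing over $\phi$ and $\psi$ proves the claim.
\\ \\
Step 3: The terms of $\tilde B_a$ with $u\neq v$ are negligible. Hence on $H\times H$,
\[ B_a(x,y)\sim\sum_{u=1}^6\sum_{i,j\in J_u}b_{ij}(a)x_iy_j,\qquad b_{ij}(a)=B_a(\sigma_se_i,\sigma_te_j), \]
where $(s,t)$ is the pair fixed for $(u,u)$. For $i\neq j$ the vectors $\sigma_se_i$ and $\sigma_te_j$ have disjoint supports, so $b_{ij}$ is an $\F_p$-valued linear function on $U$. Let $E_u(a)$ be the matrix indexed by $J_u$ with these entries off the diagonal and zeros on it.
\\ \indent
Suppose that for some $a\in\overline U$ the matrix $E_u(a)$ has a nonsingular off-diagonal submatrix of order $k$, with rows $I$ and columns $I'$. Condition on a marking in which $J_s$ is left, $J_t$ is right and $J_u$ is split. Then $\sigma_se_i\in H_S$ for $i\in I\cap S$ and $\sigma_te_j\in H_{S^c}$ for $j\in I'\cap S^c$, so $\rho_S(a)$ is at least the rank of the submatrix on these rows and columns. Keeping each row of a matrix with probability $\frac12$ keeps at least half of its rank on average. The same holds for columns, and the two choices are independent since $I\cap I'=\varnothing$. Therefore $k\leq4\cdot3^6\rho$.
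\\ \indent
By Lemma \ref{COMPRESSLEMMA}b), there is a subspace of $\F_p^{J_u}$ of codimension at most $16\cdot3^6\rho$ on which every $E_u(a)$ agrees with a diagonal form.
\\ \\
Step 4: Imposing the conditions found in Steps 1 and 3, we get a subgroup $H''\subset H$ of index at most $p^{c_0\rho}$ on which each $B_a$ has the form $\sum d_ix_iy_i$, with $d_i\in\frac1m\Z/\Z$ depending on $a$. Then
\[ x\mapsto Q_a(x)-\sum_id_i\binom{x_i}{2} \]
is a homomorphism $H''\rightarrow\frac1m\Z/\Z$. Let $H'$ be the common kernel of these homomorphisms as $a$ runs over lifts of a basis of $U$.
\end{proof}

\subsection{Exponential Sums}
\textbf{} \\ \\ \noindent
Choose $\theta\in[\frac12,1)$, depending only on $m$ and $b$, such that $|\E\,e(\xi x_i/M)|\leq\theta$ for all $i$ and all nonzero $\xi\in R$. Put $\delta=(1-\theta^{1/2})/2$, so that $\delta<\frac16$. Choose $\tau\in\Z^+$ with $1+M\theta^{\tau/2}\leq2^{1/4}$, and put $c=1/(8\tau^2)$.

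\begin{prop}
\label{BIASPROP}
Let $(J,H)$ be a state, partitioned as in $\S$ 3.1. Suppose that $H$ has index at most $2^h$ and that
\begin{equation}
\label{LAMBDAEQ}
(1+M\theta^{\lambda/(4M)})^h\leq1+\delta.
\end{equation}
a) We have $\Pr(x_J\in H)\geq2^{-h-1}$. \\
b) For all $a\in\Lambda$ we have $\left|\E\left(e(Q_a(x_J))\mid x_J\in H\right)\right|\leq2^{1-c\|a\|}$.
\end{prop}
\begin{proof}
Let $S\subset J$ contain a part. By Lemma \ref{WEIGHTLEMMA} and (\ref{LAMBDAEQ}),
\begin{equation}
\label{DUALEQ}
\sum_{0\neq\gamma\in H^\perp|_S}\theta^{|\gamma|/4}\leq\delta.
\end{equation}
a) Expand the indicator function of a coset of $H_S$ in characters. By (\ref{DUALEQ}), $x_S$ lies in any given coset with probability at least $(1-\delta)/\#H^\perp$. Now take $S=J$.
\\ \\
b) Step 1: Let $\mu$ be the law of $x_S$ conditioned on a coset of $H_S$. The absolute value of a Fourier coefficient $\hat\mu(\xi)$ depends only on the class of $\xi\in R^S$ modulo $H^\perp|_S$, that is, on the induced character of $H_S$. Let $\xi$ have least weight $w\geq1$ in a nonzero class. For $\gamma\in H^\perp|_S$ we have $|\xi+\gamma|\geq w$ and $|\gamma|\leq2|\xi+\gamma|$, so $|\xi+\gamma|\geq\frac w2+\frac{|\gamma|}{4}$. The expansion used in part a) gives
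\[ |\hat\mu(\xi)|\leq\frac{1}{1-\delta}\sum_{\gamma\in H^\perp|_S}\theta^{|\xi+\gamma|}\leq\frac{\theta^w+\delta\theta^{w/2}}{1-\delta}\leq\theta^{w/2}. \]
So if $X$ is any group of $N$ characters of $H_S$, Lemma \ref{WEIGHTLEMMA} with $\epsilon=\theta^\tau$ gives
\begin{equation}
\label{MOMENTEQ}
\sum_{\chi\in X}|\hat\mu(\chi)|^{2\tau}\leq2N^{1/4}.
\end{equation}
Step 2: Choose a value $S$ of the random cut with $N=N_S(a)\geq2^{\|a\|}$. Since $H$ is a disjoint union of cosets of $H_S\oplus H_{S^c}$, it is enough to bound the mean $\beta$ of $e(Q_a(x_J))$ conditioned on one such coset. Under this conditioning $y=x_S$ and $y'=x_{S^c}$ are independent, with laws $\mu,\mu'$ as in Step 1, and
\[ Q_a(x_J)=Q_a(y)+Q_a(y')+B_a(y,y'). \]
Let $z\in H_{S^c}$ be the alternating sum of $2\tau$ independent copies of $y'$. By H\"older's Inequality,
\[ |\beta|^{2\tau}\leq\E_y\left|\E_{y'}\,e(Q_a(y')+B_a(y,y'))\right|^{2\tau}\leq\E_z\left|\E_y\,e(B_a(y,z))\right|. \]
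Let $\chi_z$ be the character $e(B_a(\cdot,z))$ of $H_S$. A second use of H\"older's Inequality gives
\[ |\beta|^{4\tau^2}\leq\E_z|\hat\mu(\chi_z)|^{2\tau}. \]
The homomorphism $z\mapsto\chi_z$ has image of order $N$. The law of $z$ has Fourier coefficients $|\hat\mu'|^{2\tau}$, so by (\ref{MOMENTEQ}) for $\mu'$, each coset of its kernel has probability at most $2N^{-3/4}$. Now (\ref{MOMENTEQ}) for $\mu$ gives $|\beta|^{4\tau^2}\leq4N^{-1/2}$, and hence $|\beta|\leq2N^{-c}$.
\end{proof}

\subsection{Proof of the Quadratic Warning's Second Theorem}

\begin{proof}[Proof of Theorem \ref{GENERALTHM}]
We prove (\ref{GOALEQ}). Implied constants depend only on $m$ and $b$.
\\ \\
Step 1: Choose a positive integer $\nu=O(\log2r)$ such that
\begin{equation}
\label{NUEQ}
(mr)^{36(\log_2m)/\nu}\leq2^{c/2}\ \text{ and }\ \sum_{k\geq\nu}2^{1-ck/2}\leq\frac12.
\end{equation}
Put $h=(c_0\nu+\log_2m)\,r\log_2m=O(r\log2r)$. Then choose a positive integer $\lambda=O(\log2r)$ satisfying (\ref{LAMBDAEQ}). Since $\theta\geq\frac12$ and $\delta<\frac16$, the inequality required in Lemma \ref{PARTITIONLEMMA} also holds.
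\\ \\
Step 2: Start from $J=\{1,\ldots,n\}$ and $H=R^J$, and make the following moves for as long as possible. \\
(i) (Deletion): Suppose that $H$ is not $12\lambda$-spread on $J$. Choose a subspace $V\subset H^\perp[p]$ with $\#\supp V<12\lambda\dim V$. Put $J'=J\setminus\supp V$ and pass to $(J',H_{J'})$. The new annihilator is a quotient of $H^\perp/V$, so the index is divided by at least $2^{\dim V}$. \\
(ii) (Trivialization): Otherwise, fix a partition as in Lemma \ref{PARTITIONLEMMA}. If some subspace $U\subset\Lambda[p]$ has $\rho(U)<\nu\dim U$, pass to the state given by Proposition \ref{KILLPROP}. This multiplies $\#\Gamma_0$ by at least $\#U$, and it multiplies the index by at most $(\#U)^{c_0\nu+\log_2m}$.
\\ \indent
Since $\#\Gamma=m^r$, the moves of type (ii) together multiply the index by at most $2^h$. So the index never exceeds $2^h$, and Lemma \ref{PARTITIONLEMMA} is always available. It also follows that the dimensions of the subspaces $V$ sum to at most $h$, so at most $12\lambda h$ coordinates are deleted. Each move shrinks $J$ or enlarges $\Gamma_0$, so the process stops. We are left with a partitioned state $(J,H)$ in which
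\begin{equation}
\label{STABLEEQ}
\rho(U)\geq\nu\dim U\ \text{ for all $p$ and all subspaces }U\subset\Lambda[p].
\end{equation}
Step 3: We count the elements of small cut norm. Let $D$ be a common denominator for the probabilities of the cuts. For $a\in\Lambda[p]$ take the direct sum of the restricted forms, using each cut $S$ exactly $D\Pr(S)$ times. This form has rank $D\,\E\rho_S(a)\leq D\|a\|$. By (\ref{STABLEEQ}), Theorem \ref{COUNTTHM} applies with $D\nu$ in place of $\nu$. As $\dim\Lambda[p]\leq r$, we get
\[ \#\{a\in\Lambda[p]\mid\|a\|\leq k\}\leq(mr)^{9k/\nu}. \]
Let $p\mid d\mid m$. By (\ref{NORMEQ}), multiplication by $p$ maps the ball of radius $k$ in $\Lambda[d]$ to the ball of radius $k$ in $\Lambda[d/p]$, and two points of a fiber differ by an element of $\Lambda[p]$ of norm at most $2k$. By induction on $d$,
\[ \#\{a\in\Lambda\mid\|a\|\leq k\}\leq(mr)^{18k(\log_2m)/\nu}\leq2^{ck/4}. \]
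Every nonzero $a\in\Lambda$ has a multiple of prime order, so (\ref{NORMEQ}) and (\ref{STABLEEQ}) also give $\|a\|\geq\nu$.
\\ \\
Step 4: Group the nonzero $a\in\Lambda$ according to $k=\lfloor\|a\|\rfloor$. By Step 3, Proposition \ref{BIASPROP}b) and (\ref{NUEQ}),
\[ \sum_{0\neq a\in\Lambda}\left|\E\left(e(Q_a(x_J))\mid x_J\in H\right)\right|\leq\sum_{k\geq\nu}2^{c(k+1)/4}\,2^{1-ck}\leq\frac12. \]
On $H\cap\{0,1\}^J$, the mean of $e(Q_a)$ over $a\in\Lambda$ is the indicator function of the common zeros of the $P_j$ modulo $m$. So given that $x_J\in H$, the point $x_J$ is a common zero with probability at least $\frac12m^{-r}$. The event that $x_i=0$ for all $i\notin J$ is independent of $x_J$. Using Proposition \ref{BIASPROP}a), the probability in (\ref{GOALEQ}) is at least
\[ b^{-12\lambda h}\cdot2^{-h-1}\cdot\tfrac12m^{-r}=2^{-O(r\log^2(2r))}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAINTHM}]
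a) Apply Theorem \ref{GENERALTHM} with $b=m$. \\
b) Take $A_i=\{0,1\}$ for all $i$. \\
c) Let $p\mid m$, and let $N$ be a binary quadratic form with no nontrivial zero modulo $p$. The $r$ forms $\frac mpN(t_{2j-1},t_{2j})$ have exactly one common zero modulo $m$ in $\{0,1\}^{2r}$.
\end{proof}

\subsection{What Remains}
\textbf{} \\ \\ \noindent
One logarithm in Theorem \ref{MAINTHM} comes from the sum over quadratic characters and the other from the sum over linear ones. Some loss of this kind is built into any argument in which the trivial character dominates: for $r$ forms of bounded rank in disjoint variables it does not. In higher degree, a subspace of small rank must be made trivial by nonlinear conditions, and we have no substitute for Propositions \ref{KILLPROP} and \ref{BIASPROP} in that setting.

\begin{ques}
For all $d$ and $m$, is there a constant $C$ such that $r$ congruences modulo $m$ of degree at most $d$ have either no solutions in $\{0,1\}^n$ or at least $2^{n-Cr}$?
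\end{ques}

\section{Combinatorial Applications}

\subsection{A Quadratic Davenport Constant}
\textbf{} \\ \\ \noindent
Let $G$ be a finite commutative group of exponent $m$ and rank $r$. Label the vertices and edges of the complete graph $K_n$ by elements of $G$. The \textbf{weight} of a set of vertices is the sum of the labels of its vertices and of the edges it spans. Let $Q(G)$ be the least $n$ such that every labeling has a nonempty set of weight $0$. If only vertex labels are allowed, this definition gives the Davenport constant.

\begin{thm}
a) For every labeling and every $g\in G$, the number of sets of weight $g$ is either $0$ or at least $2^{n-C_mr\log^2(2r)}$. \\
b) We have $2r<Q(G)\leq C_mr\log^2(2r)+1$.
\end{thm}
\begin{proof}
a) Embed $G$ in $(\Z/m\Z)^r$ and apply Theorem \ref{MAINTHM}b). \\
b) The empty set has weight $0$, so part a) gives the upper bound. For the lower bound, $G$ contains $(\Z/p\Z)^r$ for some $p$, and we use the forms in the proof of Theorem \ref{MAINTHM}c).
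\end{proof}

\subsection{Simultaneous Unions in Set Systems}
\textbf{} \\ \\ \noindent
A set system has \textbf{maximal degree} at most $d$ if no point lies in more than $d$ of its sets. Unions of cardinality divisible by a prime power were produced in \cite{AKLMRS91} and counted in \cite{CFS}. In maximal degree two we can now treat any modulus and many systems at once.

\begin{thm}
For $1\leq j\leq r$, let $(\mathcal F_{j,1},\ldots,\mathcal F_{j,n})$ be a system of finite sets of maximal degree at most $2$, and let $g_j\in\Z$. The number of $I\subset\{1,\ldots,n\}$ with
\[ \#\bigcup_{i\in I}\mathcal F_{j,i}\equiv g_j\pmod m\ \ \forall 1\leq j\leq r \]
is either $0$ or at least $2^{n-C_mr\log^2(2r)}$. If all $g_j$ are $0$, the second alternative holds.
\end{thm}
\begin{proof}
By Inclusion-Exclusion, each cardinality is a polynomial of degree at most $2$ in the indicator vector of $I$. Apply Theorem \ref{MAINTHM}b). For the last statement take $I=\varnothing$.
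\end{proof}

\subsection{Equations in Nilpotent Groups}
\textbf{} \\ \\ \noindent
An \textbf{equation} over a group $G$ has the form $w(t_1,\ldots,t_n)=1$, where $w$ is a word in the variables, their inverses and elements of $G$. With restricted variables, a system of equations over a nilpotent group does not split into systems over its Sylow subgroups.

\begin{thm}
Let $G$ be a finite nilpotent group of class at most $2$. There is a constant $C_G$ such that for all nonempty $A_1,\ldots,A_n\subset G$, the number of solutions in $A=\prod_{i=1}^nA_i$ of a system of $s$ equations over $G$ is either $0$ or at least $2^{-C_Gs\log^2(2s)}\#A$.
\end{thm}
\begin{proof}
Let $I$ be the augmentation ideal of $\Z[G]$. The commutative group $I/I^3$ is finite. The third dimension subgroup of any group is the third term of its lower central series \cite{Passi79}, so $g-1\in I^3$ only for $g=1$. Write each letter of $w$ as $1$ plus an element of $I$ and multiply out. This shows that $w-1:A\rightarrow I/I^3$ is a quadratic map. Apply Theorem \ref{GENERALTHM} to the resulting map $A\rightarrow(I/I^3)^s$.
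\end{proof}

\subsection{Algorithms and Decision Trees}

\begin{cor}
Fix $m\geq2$. \\
a) There is a randomized algorithm which, given $r$ quadratic congruences modulo $m$, decides with bounded error whether they have a solution in $\{0,1\}^n$, in time $2^{O(r\log^2(2r))}n^{O(1)}$. \\
b) A decision tree which computes the AND of $n$ bits by querying values of quadratic polynomials modulo $m$ has depth $\Omega(n/\log^2n)$.
\end{cor}
\begin{proof}
a) By Theorem \ref{MAINTHM}b), it is enough to test $O(2^\Delta)$ random points. \\
b) The answers received on the input $(1,\ldots,1)$ form a system of quadratic congruences with exactly one Boolean solution.
\end{proof}
\noindent
Part b) may be compared with the quadratic case of the Constant Degree Hypothesis of \cite{BST90}, which predicts that AND is not a linear combination of fewer than exponentially many quadratic phases. Over $\mathbb C$, Sinha and Lovitz have shown that $\Omega(n^2/\log n)$ phases modulo $2$ are needed \cite{SL26}. Part b) shows that for every modulus the \emph{group generated} by the phases has order $2^{\Omega(n/\log^2n)}$. It does not improve the known bounds on their number.

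\end{document}
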